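\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\vv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Desingularization of steady helical vortex filaments]{Desingularization of steady helical vortex filaments: sharp asymptotics and a complete criterion}
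\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady helical Euler flows in a general helical domain whose vorticity concentrates on helices. For the ground states of Cao and Wan we find the exact size and shape of the vortex core and its distance to the wall, also when the limiting helix lies on the boundary. We then characterize, with no nondegeneracy assumption, the finite systems of helical filaments that are limits of steady flows: they are those on which no torque about the axis is exerted. In particular, arbitrary distinct radii and arbitrary nonzero circulations occur. Finally, concentration on one interior helix off the axis forces the swirl to carry exactly one third of the kinetic energy.
\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Introduction}
A steady ideal fluid in a domain $D\subset\R^3$ with impermeable wall satisfies
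\begin{equation}\label{euler}
(\vv\cdot\nabla)\vv=-\nabla P,\quad \nabla\cdot\vv=0\ \text{ in }D,\qquad \vv\cdot\mathbf n=0\ \text{ on }\partial D .
\end{equation}
Fix $k>0$ and let $\zeta=(x_2,-x_1,k)^t$, which generates a group of screw motions. We assume that $D$ is swept out under this group by a bounded, simply connected, smooth domain $\Omega$ of the plane $x_3=0$. Invariant functions and fields are called \emph{helical}, and helical functions are identified with functions on $\Omega$. By a \emph{steady flow} we mean a helical solution $(\vv,P)\in C^1(\overline D)$ of \eqref{euler}.

Let us reduce \eqref{euler} to a planar problem, see \cite{ET,JOKF,QW}. For $x=(x_1,x_2)$ put
\[
K(x)=I-\frac{x\otimes x}{k^2+|x|^2},\quad \sigma=\sqrt{\det K}=\frac k{\sqrt{k^2+|x|^2}},\quad \LL=-\dv(K\nabla\,\cdot\,),\quad \bxi=\frac{\sigma^2}k\zeta .
\]
A helical divergence-free field tangent to $\partial D$ has the form $\vv=\nabla\psi\times\bxi+S\bxi$, where $\psi|_{\partial\Omega}=0$ and $S=\vv\cdot\zeta/k$ is the \emph{swirl}. One has $|\vv|^2=K\nabla\psi\cdot\nabla\psi+\sigma^2S^2$ and, since $\curl\bxi=-2\sigma^2\bxi/k$,
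\begin{equation}\label{curl}
\curl\vv=\nabla S\times\bxi+\frac wk\zeta,\qquad w=\LL\psi-\frac{2\sigma^4}kS .
\end{equation}
Thus the Euler equation $\vv\times\curl\vv=\nabla B$, $B=P+|\vv|^2/2$, becomes
\begin{equation}\label{GS}
\nabla^\perp\psi\cdot\nabla S=0,\qquad \sigma^2S\nabla S-w\nabla\psi=\nabla B\quad\text{in }\Omega .
\end{equation}
Flows with $S=0$ are said to satisfy the \emph{orthogonality condition}.

Most desingularization results for helices concern traveling-rotating filaments, which follow the binormal flow. They begin with D\'avila, del Pino, Musso and Wei \cite{DDMW}; see \cite{CW2,CW3,AM} for compactly supported cross-sections, \cite{GM,AMY} for clusters, and \cite{QW} for flows with swirl. Piecewise smooth steady flows whose velocity is supported near a helix were found in \cite{PW}. Steady filaments with nonzero circulation in a general helical domain were obtained by Cao and Wan \cite{CW}, by the method of \cite{DV}. Put $L=\ln\frac1\e$, let $p>1$, and let $q\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfy $\min q>0$ and $\LL q=0$. They consider ground states, that is, nontrivial solutions of least energy, of
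\begin{equation}\label{gs}
\LL u=\e^{-2}(u-qL)_+^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
The stream function $u-qL$ gives an orthogonal flow. The wall is impermeable if $q$ is a constant $m$, and otherwise $q$ prescribes the flux through it.

\begin{theoremA}[{\cite[Theorems 1.2, 1.5 and Section 3]{CW}}]
Ground states $u_\e$ exist, and for small $\e$ the core $A_\e=\{u_\e>qL\}$ is connected. Moreover,
\[
\diam A_\e\ge c\e,\qquad \frac1L\ln\frac{\dist(A_\e,\partial\Omega)}{\diam A_\e}\to1 .
\]
Every accumulation point $x^*$ of the cores minimizes $q^2\sigma$ on $\overline\Omega$, and along the corresponding sequence $\int_\Omega\LL u_\e\to2\pi q(x^*)\sigma(x^*)$. If $x^*\in\Omega$, then $\diam A_\e\le C\e$.
\end{theoremA}

For an impermeable wall, $x^*$ is a point of $\partial\Omega$ farthest from the axis. The last assertion then never applies, and both the diameter and the distance to the wall are known only up to factors $\e^{o(1)}$. Our first result determines them in all cases. Let $\phi$ be the positive radial solution of $-\Delta\phi=\phi^p$ in the unit disc with $\phi(1)=0$.

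\begin{theorem}\label{T1}
Let $x_\e$ be a maximum point of $u_\e-qL$, and suppose that $x_\e\to x^*\in\overline\Omega$ along a sequence $\e\to0$. Put $\rho=(|\phi'(1)|/q(x^*))^{(p-1)/2}$. Then the following hold.
\begin{enumerate}
\item $(u_\e-qL)(x_\e+\e K(x^*)^{1/2}y)$ converges in $C^2_{loc}(\R^2)$ to the function equal to $\rho^{-2/(p-1)}\phi(y/\rho)$ for $|y|\le\rho$ and to $q(x^*)\ln(\rho/|y|)$ for $|y|\ge\rho$.
\item $\e^{-1}(A_\e-x_\e)$ converges in $C^2$ to the ellipse $K(x^*)^{1/2}B_\rho(0)$. In particular, $A_\e$ is strictly convex for small $\e$, and $\diam A_\e/\e\to2\rho$.
\item $\big(L\dist(A_\e,\partial\Omega)\big)^{-1}\to|\nabla\ln(q^2\sigma)(x^*)|$.
\end{enumerate}
If $q\equiv m$ and $R=\max_{\overline\Omega}|x|$, then as $\e\to0$
\[
\diam A_\e\sim2\Big(\frac{|\phi'(1)|}m\Big)^{\frac{p-1}2}\e,\qquad \dist(A_\e,\partial\Omega)\sim\frac{k^2+R^2}{R\,\ln\frac1\e}.
\]
\end{theorem}

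So the bound $\diam A_\e\le C_\alpha\e^\alpha$, $\alpha<1$, described as optimal at the boundary in \cite[Remark 3.7]{CW}, holds with $\alpha=1$.

For an impermeable wall Theorem A reaches only the outermost helices. Our main goal is to find all systems of helices that can be reached. We need some notation. Let $G$ be the Dirichlet Green's function of $\LL$ in $\Omega$, and $G_*$ that of a large disc centered at $0$. Then $G-G_*$ is smooth in $\Omega\times\Omega$, and we put $\HH(x)=(G-G_*)(x,x)$. Let $\partial_\theta=x_1\partial_2-x_2\partial_1$, let $\nu$ be the outer normal of $\Omega$, and let
\[
j(x)=x_1\nu_2-x_2\nu_1\qquad(x\in\partial\Omega).
\]
Up to sign, $j$ is the derivative of $|x|^2/2$ along $\partial\Omega$. So $j$ takes both signs unless $\Omega$ is a disc centered at $0$. We call the latter the \emph{circular case}.

\begin{definition}
A \emph{configuration} is a measure $\omega=\sum_{i=1}^N\kappa_i\delta_{z_i}$ with distinct $z_i\in\overline\Omega$ and $\kappa_i\ne0$. The \emph{torque} on a point $z_i\in\Omega$ is $\tau_i=\partial_{\theta_i}\mathcal W$, where
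\[
\mathcal W=\frac12\sum_i\kappa_i^2\HH(z_i)+\sum_{i<l}\kappa_i\kappa_lG(z_i,z_l)
\]
and the sums run over the interior points. We call $\omega$ \emph{balanced} if $\tau_i=0$ for all $z_i\in\Omega$ and $j(z_i)=0$ for all $z_i\in\partial\Omega$.
\end{definition}

The torque on the origin is always zero, and in the circular case $\sum\tau_i=0$. We write $\tau'$ for the vector of torques on the points $z_i\neq0$, with one component omitted in the circular case. A configuration in $\Omega$ is \emph{regular} if $\tau'$ is a submersion there, as a function of the circulations and of the points $z_i\ne0$.

We say that steady flows $\vv_n$ \emph{concentrate at} a finite set $Z\subset\overline\Omega$ if $w_n$ and $S_n$ have compact support in $\Omega$, contained in any given neighborhood of $Z$ for large $n$. The condition on $S_n$ excludes a background current along the pipe. Let $\mathcal C_z$ be the helix through $z$, with unit tangent $\mathbf t=\zeta/|\zeta|$ and length measure $\delta_{\mathcal C_z}$.

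\begin{theorem}\label{T2}
For any configuration $\omega=\sum\kappa_i\delta_{z_i}$ in $\overline\Omega$, the following are equivalent.
\begin{enumerate}
\item There are steady flows $\vv_n$ concentrating at $\{z_1,\dots,z_N\}$ whose vorticities, extended by zero, satisfy
\[
\curl\vv_n\to\sum_i\kappa_i\,\mathbf t\,\delta_{\mathcal C_{z_i}}\quad\text{in }\mathcal D'(\R^3).
\]
\item There are such flows of class $C^\infty(\overline D)$.
\item $\omega$ is balanced.
\end{enumerate}
If $\omega$ is balanced and regular, then for every small $\e$ there is such a flow whose vorticity is supported in exactly $N$ helical tubes, with cross-sections of diameter $(2+o(1))\e$.
\end{theorem}

\begin{corollary}\label{cor}
Let $r_1,\dots,r_N$ be distinct radii of circles about $0$ that meet $\Omega$, and let $\kappa_1,\dots,\kappa_N\ne0$. There are $z_i\in\Omega$ with $|z_i|=r_i$ such that $\sum\kappa_i\delta_{z_i}$ has property \textup{(2)}. In a circular pipe, every interior helix with any nonzero circulation is the limit of a single smooth steady vortex tube.
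\end{corollary}

The last result shows that swirl cannot be avoided here, and explains the location found in Theorem A.

\begin{theorem}\label{T3}
\textup{(1)} Let nonzero steady flows concentrate at a point $x_0\in\overline\Omega\setminus\{0\}$, and suppose that $\int_\Omega\sigma^2S_n^2\big/\int_\Omega|\vv_n|^2\to\beta$. Then either $\beta=\frac13$, or
\begin{equation}\label{loc}
x_0\in\partial\Omega\quad\text{and}\quad\nu(x_0)=\operatorname{sgn}(1-3\beta)\,x_0/|x_0| .
\end{equation}
In particular, orthogonal flows can concentrate at $x_0$ only if $x_0=0$, or $x_0\in\partial\Omega$ and $\nu(x_0)=x_0/|x_0|$.

\textup{(2)} Let $\kappa\neq0$ and $\beta\in[0,1)\setminus\{\frac13\}$. Suppose that \eqref{loc} holds and that $j$ takes both signs in every neighborhood of $x_0$. Then there are smooth flows as in \textup{(1)}, orthogonal if $\beta=0$, with a single vortex tube whose circulation tends to $\kappa$. If $0\in\Omega$, there are also such orthogonal flows concentrating at $0$.
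\end{theorem}

\begin{remark}
That an axial flow slows down a curved filament is classical in fluid mechanics \cite{WB,MS}. In \cite{QW} the swirl is too weak to change the binormal law. Ours is of size $\sqrt L/\e$ and cancels the self-induced motion. For the related absence of energy concentration in axisymmetric flows without swirl, see \cite{JX}.
\end{remark}

\begin{remark}
For configurations that are not regular, our flows have several tubes of both signs collapsing onto one helix. If $|x|^2$ is a Morse function on $\partial\Omega$ and $0\notin\partial\Omega$, Theorem \ref{T3} determines all points at which orthogonal flows concentrate. At the zeros of $j$ without change of sign we leave the orthogonal case open; see Remark \ref{infl}.
\end{remark}

We comment on the proofs. Theorem \ref{T1} follows from a blow-up argument and a balance of forces. For Theorem \ref{T2} we use a Lyapunov--Schmidt reduction, as in \cite{CW2}, in which the swirl acts as a multiplier for the radial force. Only the torques remain. To remove all nondegeneracy assumptions, we add weak radial multipoles to the configuration, and show that each of them can be replaced by a stiff row of filaments.

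Section 2 collects properties of $G$. Theorem \ref{T1} is proved in Section 3. Section 4 contains the reduction, and Section 5 the perturbation of balanced configurations. The remaining results are proved in Section 6.

\section{Green's function and basic identities}
We write $d(x)=\dist(x,\partial\Omega)$ and $G\omega=\int G(\cdot,y)\omega(y)dy$. A function is called \emph{harmonic} if it is annihilated by $\LL$. Such functions are real analytic and are determined by their Cauchy data on an arc. The operator $\LL$ commutes with rotations and reflections fixing $0$.

\subsection{Structure of $G$}
The change of variables in the next lemma, and a similar decomposition, are due to Donati, Lacave and Miot \cite{DLM}. We need bounds up to the boundary.

\begin{lemma}\label{green}
There is a smooth diffeomorphism $\Phi$ of $\overline\Omega$ onto the closed unit disc of $\mathbb C$ such that $D\Phi\,K^{1/2}$ is everywhere a positive multiple of a rotation, and
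\begin{equation}\label{G}
G(x,y)=\frac1{2\pi\sqrt{\sigma(x)\sigma(y)}}\ln\frac{|1-\Phi(x)\overline{\Phi(y)}|}{|\Phi(x)-\Phi(y)|}+\mathcal R(x,y),
\end{equation}
where $\mathcal R$ is Lipschitz on $\overline\Omega\times\overline\Omega$ and vanishes on its boundary.
\end{lemma}
\begin{proof}
The differential of the smooth map $x\mapsto x\exp\int_0^{|x|}(\sqrt{1+t^2/k^2}-1)\frac{dt}t$ is a positive multiple of $K^{-1/2}$. We obtain $\Phi$ by composing with a Riemann map. In the new variable the Dirichlet form of $\LL$ is $\int\sigma|\nabla u|^2$. This equals $\int|\nabla\tilde u|^2+V\tilde u^2$, where $\tilde u=\sqrt\sigma u$ and $V=\Delta\sqrt\sigma/\sqrt\sigma$ is smooth. Let $G_V$ and $G_0$ be the Green's functions of $-\Delta+V$ and $-\Delta$ in the disc. Then $(-\Delta+V)(G_V-G_0)(\cdot,y)=-VG_0(\cdot,y)$ is bounded in $L^4$ uniformly in $y$. So $(G_V-G_0)(\cdot,y)$ is bounded in $W^{2,4}\subset C^1$. Since $G_V-G_0$ is symmetric, it is Lipschitz.
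\end{proof}

Applying \eqref{G} to $G$ and $G_*$ gives $\HH=\frac1{2\pi\sigma}\ln d+O(1)$. By \eqref{G} and elliptic estimates, the blow-up of $G$ at $z\in\Omega$ converges smoothly off the diagonal, after subtracting constants, to $\Gamma_z(x-y)$, where
\[
\Gamma_z(h)=-\frac1{2\pi\sigma(z)}\ln|K(z)^{-1/2}h| .
\]
At $z\in\partial\Omega$ it converges to the Green's function of $-\dv(K(z)\nabla\,\cdot\,)$ in a half-plane. We put $b=\nabla\ln(1-|\Phi|^2)$. Near $\partial\Omega$ we have $b=-\nu/d+O(1)$, with $\nu$ taken at the nearest boundary point.

\begin{lemma}\label{force}
Let $z\in\Omega$ and $d=d(z)$.
\begin{enumerate}
\item If $x,y\in B_\delta(z)$ and $\delta\le\min\{d/2,1/4\}$, then
\[
|\nabla_xG(x,y)-\nabla\Gamma_z(x-y)|\le C\delta\big(|\ln\delta|+d^{-1}\big)|x-y|^{-1}.
\]
\item If $d\ge\sqrt\e$, $\omega$ is supported in $B_{C\e}(z)$, $|\omega|\le C\e^{-2}$ and $\kappa=\int\omega$, then
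\[
\int\omega\nabla G\omega=\frac{\kappa^2}{4\pi\sigma(z)}\big(b(z)-L\nabla\ln\sigma(z)\big)+O(1+|\ln d|).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell_1=\ln|1-\Phi(x)\overline{\Phi(y)}|$, $\ell_0=\ln|\Phi(x)-\Phi(y)|$ and $\nabla_+=\nabla_x+\nabla_y$. For $x,y\in B_\delta(z)$ we have $|1-\Phi(x)\overline{\Phi(y)}|\ge cd$, so
\[
\ell_1=O(1+|\ln d|),\qquad\nabla\ell_1=O(1/d),\qquad\nabla_+\ell_1=b(z)+O(\delta/d^2).
\]
Also $\ell_0=\ln|x-y|+O(1)$, $\nabla_+\ell_0=O(1)$, and by the property of $D\Phi$,
\[
\nabla_x\ell_0=\nabla_x\ln|K(z)^{-1/2}(x-y)|+O(\delta/|x-y|).
\]
Finally, $(\sigma(x)\sigma(y))^{-1/2}=\sigma(z)^{-1}+O(\delta)$, and $\nabla_+$ of this factor is $-\sigma(z)^{-1}\nabla\ln\sigma(z)+O(\delta)$. Inserting these into \eqref{G} gives (1). It gives (2) because $\int\omega\nabla G\omega=\frac12\iint\nabla_+G\,\omega(x)\omega(y)$ and $\iint|\ln(|x-y|/\e)|\,|\omega(x)\omega(y)|\le C$.
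\end{proof}

\subsection{Torques}
Let $T=(\partial_{\theta_x}+\partial_{\theta_y})G$. Since $G_*$ is rotation invariant, $T$ is smooth in $\Omega\times\Omega$ and harmonic in each variable, and $T(x,x)=\partial_\theta\HH(x)$. Let $\omega=\sum\omega_i$ be a sum of distributions with disjoint compact supports in $\Omega$. We define the torque on $\omega_i$ by
\begin{equation}\label{torque}
\tau_i=\frac12\langle\omega_i\otimes\omega_i,T\rangle+\sum_{l\ne i}\langle\omega_i\otimes\omega_l,\partial_{\theta_x}G\rangle .
\end{equation}
For Dirac masses this is the earlier definition. For bounded functions it equals $\int\omega_i\,\partial_\theta G\omega$. The torque on a union of pieces is the sum of their torques.

Let $\PP_y(x)=-K\nabla_xG(x,y)\cdot\nu$ be the Poisson kernel, and $\PP\omega=\langle\omega,\PP_{\cdot}\rangle$. We recall the classical bounds $\PP_y(x)\asymp d(y)|x-y|^{-2}$. On $\partial\Omega$ we have $T(\cdot,y)=j\,\partial_\nu G(\cdot,y)$. Hence
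\begin{equation}\label{T}
\langle\omega\otimes\omega,T\rangle=-\int_{\partial\Omega}(\PP\omega)^2\frac j{K\nu\cdot\nu}\,ds .
\end{equation}

\begin{lemma}\label{ident}
Let $z_1,\dots,z_N\in\overline\Omega$ and let $\rho$ be small. Consider a steady flow for which $w$ and $S$ have compact support in $\Omega\cap\bigcup B_\rho(z_i)$. Then for each $i$ and each smooth divergence-free $X$ on $\R^2$, with integrals over $\Omega\cap B_\rho(z_i)$,
\[
\int SX\cdot\nabla\psi=0,\qquad\int\LL\psi\,X\cdot\nabla\psi=\int\Big(\frac{2\sigma^4}kSX\cdot\nabla\psi-\sigma S^2X\cdot\nabla\sigma\Big).
\]
In particular, the torque on the part of $\LL\psi$ in $B_\rho(z_i)$ is zero.
\end{lemma}
\begin{proof}
Write $X=\nabla^\perp\eta$. The first identity is the first equation of \eqref{GS} tested with $\eta$. The function $B$ is constant near the connected set $\partial\Omega\cup(\overline\Omega\setminus\bigcup B_\rho(z_i))$, so $\int X\cdot\nabla B=0$. The second identity now follows from \eqref{GS} and \eqref{curl}. For $X=\partial_\theta$ the right side vanishes, because $\sigma^4X$ is divergence free and $X\cdot\nabla\sigma=0$.
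\end{proof}

\section{Asymptotic behavior of $u_\e$}
In this section $\varphi=u_\e-qL$, $w=\e^{-2}\varphi_+^p$, $\kappa=\int w$, $m_\e=\varphi(x_\e)$, $\delta=\diam A_\e$ and $d=d(x_\e)$. Theorem A gives $\delta=\e^{1-o(1)}$ and $d=\e^{o(1)}$.

\begin{lemma}\label{lower}
$\liminf m_\e>0$.
\end{lemma}
\begin{proof}
Suppose that $m_\e\to0$ along a subsequence. Then $w\le\e^{-2}$, so $\int w(y)|x-y|^{-1}dy\le C/\e$. By Lemma \ref{force}(1) and symmetrization,
\[
\int w\,(x-x_\e)\cdot\nabla u_\e=-\frac{\kappa^2}{4\pi\sigma(x_\e)}+O\Big(\frac{\delta^2}\e\big(|\ln\delta|+d^{-1}\big)\Big),
\]
and the error tends to zero. On the other hand, writing $u_\e=\varphi+qL$ and integrating by parts shows that the left side is $-\frac2{p+1}\int w\varphi+O(\delta L)$, which tends to zero. This contradicts $\lim\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ell=\e m_\e^{-(p-1)/2}\le C\e$ and $V_\e(y)=m_\e^{-1}\varphi(x_\e+\ell K(x^*)^{1/2}y)$. These functions are defined on discs exhausting $\R^2$. They solve $-\dv(a_\e\nabla V_\e)=(V_\e)_+^p$ with $a_\e\to I$ smoothly, and
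\begin{equation}\label{mass}
V_\e\le V_\e(0)=1,\qquad\int(V_\e)_+^p=\frac\kappa{\sigma(x^*)m_\e}\le C .
\end{equation}
By Harnack's inequality for $1-V_\e$ and Schauder estimates, a subsequence converges in $C^2_{loc}$ to a solution of $-\Delta V=V_+^p$ with $V\le V(0)=1$ and $\int V_+^p<\infty$.

The potential $\frac1{2\pi}\int\ln\frac{1+|y'|}{|y-y'|}V_+^p(y')dy'$ equals $-(\alpha+o(1))\ln|y|$ at infinity, where $2\pi\alpha=\int V_+^p>0$. Subtracting it from $V$ leaves an entire solution of Laplace's equation with a logarithmic upper bound, hence a constant. So $V\to-\infty$, and $V_+$ has compact support. We now use a standard consequence of the method of moving planes \cite[Theorem 4.2]{Fr}: if $V_+\not\equiv0$ has compact support and $V$ differs by a constant from the logarithmic potential of $V_+^p$, then $V$ is radial about some point. Thus $V$ is radial and strictly decreasing about its maximum point $0$.

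Now $V_\e<0$ on a fixed large circle. Since $A_\e$ is connected, the whole set $\{V_\e>0\}$ lies inside this circle. So we may pass to the limit in \eqref{mass}, and $m_\e$ has a positive finite limit. Consequently $\varphi(x_\e+\e K(x^*)^{1/2}y)$ converges to a radial solution $W$ of $-\Delta W=W_+^p$ with $\int W_+^p=2\pi q(x^*)$. By scaling, the function in (1) is the only such solution. This proves (1). Assertion (2) follows because $W'(\rho)\ne0$ and $K$ has eigenvalues $1$ and $\sigma^2\le1$.

Lemma \ref{force}(2) now applies to $w$. Since $\int w\nabla\varphi=0$ and $|\ln d|=o(L)$,
\[
L\kappa\nabla q(x^*)+o(L)=\int w\nabla u_\e=\frac{\kappa^2}{4\pi\sigma(x_\e)}\big(b(x_\e)-L\nabla\ln\sigma(x_\e)\big)+o(L).
\]
As $\kappa\to2\pi q\sigma(x^*)$, we get $b(x_\e)/L\to\nabla\ln(q^2\sigma)(x^*)$. This proves (3), because $|b|=1/d+O(1)$. If $q\equiv m$, then $|x^*|=R$ and $|\nabla\ln\sigma(x^*)|=R/(k^2+R^2)$ for every accumulation point $x^*$.
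\end{proof}

\section{Finite-dimensional reduction}
Fix $f\in C^\infty(\R)$, zero on $(-\infty,0]$ and positive elsewhere, and a radial function $U$ with
\[
-\Delta U=f(U),\qquad U'<0\ \text{ for }y\neq0,\qquad U=-\ln|y|\ \text{ for }|y|\ge1 .
\]
To obtain them, start from any such $f$. The radial solution with $U(0)=1$ has $rU'$ negative and nonincreasing, so it vanishes at a finite radius. It remains to rescale $y$, $U$ and $f$. Let $F(t)=\int_0^tf$, and define $\gamma>0$ by $\gamma^2\int f(U)^2=\pi$.

Fix $N$ and $M>1$, and consider parameters $(z_i,\kappa_i,s_i)_{i\le N}$ with $z_i\in\Omega$ and
\[
|z_i-z_l|\ge M^{-1}\ (i\ne l),\quad d(z_i)\ge(ML)^{-1},\quad M^{-1}\le|\kappa_i|\le M,\quad0\le s_i\le M .
\]
All estimates below are uniform in these parameters. Put $\sigma_i=\sigma(z_i)$ and $c_i=\kappa_i/(2\pi\sigma_i)$. Near $z_i$ we use the variable $y$ given by $x=z_i+\e K(z_i)^{1/2}y$, and we set $B_i=\{|y|<2\}$. Define
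\[
F_i(x,t)=\Big(1+\frac{2\gamma\e\sqrt{s_iL}}{k\sigma_i}\sigma(x)^4\Big)F(t)+\frac{\gamma^2s_iL}2\Big(\frac{\sigma(x)^2}{\sigma_i^2}-1\Big)f(t)^2 .
\]
We look for $\psi=G\omega$ and $\lambda_i\in\R^2$ such that $\omega=0$ outside $\bigcup B_i$, and in $B_i$
\begin{equation}\label{proj}
\omega=\frac{c_i}{\e^2}\Big(\partial_tF_i(x,u_i)+(\lambda_i\cdot y)f(U)\Big),\qquad u_i=U(0)+\frac{\psi-\psi(z_i)}{c_i}.
\end{equation}

\begin{lemma}\label{red}
For small $\e$, \eqref{proj} has a solution depending continuously on the parameters, with $\|u_i-U\|_{C^1(|y|\le2)}+|\lambda_i|=O(\e L)$. If all $\lambda_i$ vanish, then $\psi$ and
\[
S=\frac{\gamma c_i\sqrt{s_iL}}{\e\sigma_i}f(u_i)\ \text{ in }B_i,\qquad S=0\ \text{ elsewhere},
\]
define a smooth steady flow. Its vorticity is supported in $N$ tubes with cross-sections of diameter $(2+o(1))\e$ and circulations $\kappa_i+o(1)$, and $\|S\|_{L^1}\to0$.
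\end{lemma}
\begin{proof}
Let $Y_0=\{\chi\in C^1(|y|\le2):\chi(0)=0\}$ and $Y_1=\{\chi\in Y_0:\nabla\chi(0)=0\}$. Put $\mathcal Kh(y)=\frac1{2\pi}\int\ln\frac{|y'|}{|y-y'|}h(y')dy'$. We claim that
\[
\mathcal A(\chi,\lambda)=\chi-\mathcal K\big(f'(U)\chi+(\lambda\cdot y)f(U)\big)
\]
is an isomorphism from $Y_1\times\R^2$ onto $Y_0$. It is Fredholm of index zero, so let $\mathcal A(\chi,\lambda)=0$. This equation extends $\chi$ to $\R^2$, with $-\Delta\chi=f'(U)\chi+(\lambda\cdot y)f(U)$, $\chi=O(\ln|y|)$ and $\nabla\chi=O(1/|y|)$. Multiplying by $\nabla U$ and integrating gives $\lambda\int F(U)=0$, so $\lambda=0$. The Fourier modes $0$ and $1$ of $\chi$ vanish by uniqueness for the radial equations, since $\chi(0)=0$ and $\nabla\chi(0)=0$. For a mode $\chi_n$ with $n\ge2$, the quotient $Q=\chi_n/U'$ tends to zero at $0$ and at $\infty$, and solves $(rU'^2Q')'=(n^2-1)U'^2Q/r$. The maximum principle gives $Q=0$, and the claim follows.

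Suppose that $\omega=c_l\e^{-2}h_l(y)$ in each $B_l$. By Lemma \ref{force}(1), and since $\nabla_xG$ is bounded away from the diagonal, the linear map $(h_l)\mapsto c_i^{-1}(G\omega-G\omega(z_i))$ differs from $\mathcal Kh_i$ by an operator of norm $O(\e L)$ from $L^\infty$ to $Y_0$. Moreover, $\partial_tF_i-f$ and its $t$-derivative are $O(\e L)$ in $B_i$ for bounded $t$, and $U-U(0)=\mathcal Kf(U)$. So \eqref{proj} is solved by $u_i=U+\chi_i$, $\chi_i\in Y_1$, provided that $\mathcal A(\chi_i,\lambda_i)=\mathcal N_i(\chi,\lambda)$. Here $\mathcal N(0)=O(\e L)$, and $\mathcal N$ has Lipschitz constant $O(\e L+r)$ on the ball of radius $r\le1$. For fixed $\e$ and $(\chi,\lambda)$ it is continuous in the parameters, since $G:L^4\to C^1(\overline\Omega)$ is bounded. The contraction principle gives the solution.

The set $\{u_i>0\}$ is $C^1$ close to $\{|y|<1\}$, so $\omega$ and $S$ vanish near $\partial B_i$. They are smooth by elliptic regularity. If $\lambda_i=0$, then in $B_i$
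\[
w\nabla\psi=c_i^2\e^{-2}\nabla F(u_i)+(\sigma^2-\sigma_i^2)S\nabla S,\qquad w=c_i\e^{-2}f(u_i)(1+O(\e L)).
\]
Hence \eqref{GS} holds with $B=\frac12\sigma_i^2S^2-c_i^2\e^{-2}F(u_i)$ in $B_i$ and $B=0$ elsewhere. The remaining assertions follow from $\int f(U)=2\pi$ and $dx=\e^2\sigma_idy$.
\end{proof}

For a divergence-free field $X$ define
\[
\FF_i(X)=\int_{B_i}\Big(\omega X\cdot\nabla\psi+\frac{c_i^2}{\e^2}X\cdot(\nabla_xF_i)(x,u_i)\Big)dx .
\]
We only use $X=\partial_\theta$ and constant unit vectors $X=e$.

\begin{lemma}\label{forces}
If $\e$ is small and $\FF_i$ vanishes for two such fields whose values at $z_i$ are uniformly independent, then $\lambda_i=0$. Moreover, $\FF_i(\partial_\theta)$ is the torque on $\omega|_{B_i}$, and
\begin{equation}\label{Fe}
\frac{\FF_i(e)}L=\frac{\kappa_i^2}{4\pi\sigma_i}\,e\cdot\Big(\frac{b(z_i)}L+\frac{(1-s_i)z_i}{k^2+|z_i|^2}\Big)+o(1).
\end{equation}
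\end{lemma}
\begin{proof}
The function $F_i(x,u_i(x))$ has compact support in $B_i$, so its derivative along $X$ has integral zero. By \eqref{proj},
\[
\FF_i(X)=\frac{c_i}{\e^2}\int_{B_i}(\lambda_i\cdot y)f(U)X\cdot\nabla\psi\,dx=-\frac{c_i^2\sigma_i}\e\Big(\lambda_i\cdot K(z_i)^{-1/2}X(z_i)\int F(U)+o(|\lambda_i|)\Big).
\]
This proves the first assertion. The second holds because $F_i$ is radial in $x$. For $X=e$, the second term in the definition of $\FF_i$ is $\pi c_i^2\sigma_is_iL\,e\cdot\nabla\ln\sigma(z_i)+o(L)$, by the choice of $\gamma$. The first term is given by Lemma \ref{force}(2), the other vortices contributing $O(1)$. Since $\pi c_i^2\sigma_i=\kappa_i^2/(4\pi\sigma_i)$ and $\nabla\ln\sigma=-x/(k^2+|x|^2)$, we obtain \eqref{Fe}.
\end{proof}

Let $(\omega_t)_{t\in Q}$ be a continuous family of configurations in $\Omega$, with a fixed number of points, each of which stays either at $0$ or away from $0$. Here $Q$ is a closed cube whose dimension is the number of components of $\tau'$, possibly zero. We call the family \emph{essential} if $t\mapsto\tau'(\omega_t)$ does not vanish on $\partial Q$ and has nonzero Brouwer degree.

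\begin{proposition}\label{desing}
Let $(\omega_t)$ be essential. For every small $\e$ there are $t_\e\in Q$ and a smooth steady flow as in Lemma \ref{red}, whose parameters $(z_i,\kappa_i)$ differ by $o(1)$ from those of $\omega_{t_\e}$. Moreover, $\tau'(\omega_{t_\e})\to0$.
\end{proposition}
\begin{proof}
Take the parameters $(z_i,\kappa_i)$ of $\omega_t$, and let $s_i\in[\frac12,\frac32]$ for the points off the axis. If there is a point at the origin, call it $z_0$, let it vary in a small closed disc about $0$, and put $s_0=0$. Consider the equations
\[
\FF_i(\partial_\theta)=0,\quad L^{-1}\FF_i(z_i/|z_i|)=0\quad(i\neq0),\qquad L^{-1}\FF_0(e_1)=L^{-1}\FF_0(e_2)=0,
\]
with one equation of the first group omitted in the circular case. By \eqref{torque} and \eqref{Fe}, the three groups converge uniformly to $\tau'$, to positive multiples of $1-s_i$, and to a positive multiple of $z_0$. The limit map does not vanish on the boundary, and its degree is that of $\tau'(\omega_t)$ up to sign. So there is a solution for small $\e$, and it satisfies $z_0\to0$ and $\tau'\to0$.

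By Lemma \ref{forces}, $\lambda_0=0$, so $\FF_0(\partial_\theta)=0$. In the circular case the sum of all torques is zero by \eqref{T}, so the omitted equation holds too. Lemma \ref{forces} now gives $\lambda_i=0$ for every $i$.
\end{proof}

\section{Balanced configurations}
A \emph{multipole} of order at most $M$ at $z\in\Omega\setminus\{0\}$ is a distribution $h\mapsto\sum_{n\le M}\alpha_n\partial_r^nh(z)$, where $r=|x|$. A \emph{generalized configuration} is a finite sum of multipoles at distinct points, together with possibly a Dirac mass at $0$. Its torques are given by \eqref{torque}, and $\tau'$ and the word \emph{balanced} keep their meaning. We measure distributions in the norm $\|\cdot\|_*$ dual to $C^2(\R^2)$. For $a\in\partial\Omega$ put
\[
E_a(\omega)=\partial_\nu\partial_\theta G\omega(a).
\]

\subsection{Removing degeneracy}
\begin{lemma}\label{sub}
Let $\omega$ be a balanced generalized configuration containing a nonzero Dirac mass at a point $z_1\ne0$. Let $a_1,\dots,a_J\in\partial\Omega\setminus\{0\}$ be distinct zeros of $j$, with $J\geq0$, and let $\eta>0$. There are fixed points in $B_\eta(z_1)$ and multipoles of order at most one at these points, depending continuously on $t$ in a cube $Q$ centered at $0$, whose addition to $\omega$ gives $\omega_t$ with
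\[
\tau'(\omega_t)=t,\qquad\|\omega_t-\omega\|_*<\eta,\qquad E_{a_l}(\omega_t)\ne0\quad(l\le J).
\]
\end{lemma}
\begin{proof}
Let $m_i\neq0$ be the multipoles of $\omega$, at the points $z_i$. Put $\psi=G\omega$ and
\[
g=\partial_\theta\psi,\qquad g_i(y)=\langle m_i,\partial_\theta G(\cdot,y)\rangle,\qquad\hat g_l(y)=E_{a_l}(\delta_y).
\]
These functions are harmonic off the support of $\omega$, and $g+g_i$ is harmonic near $z_i$. The blow-ups of $G$ show that $g_i$ is unbounded near $z_i$ and that $\hat g_l$ is unbounded near $a_l$. Let $\mathbf g$ be the vector of all $g_i$ and $\hat g_l$, with $g_1$ omitted in the circular case.

We claim that the vectors $\partial_r(\mathbf g/g)(y)$, for $y\neq z_1$ near $z_1$ with $g(y)\ne0$, span the whole space. Let $c=(c_i,\hat c_l)$ be orthogonal to all of them, and set $c_1=0$ in the circular case. Then $\chi=c\cdot\mathbf g+c_1g$ is harmonic near $z_1$, and $g\,\partial_r\chi=\chi\,\partial_rg$. Use the coordinates $Y_1=(r-r_1)/\sigma(z_1)$, $Y_2=r_1(\theta-\theta_1)$. The blow-up of $g$ at $z_1$ is a nonzero multiple of $Y_2/|Y|^2$. If $\chi\not\equiv0$ near $z_1$, its leading Taylor polynomial $\chi_0$ therefore satisfies $\partial_1(|Y|^2\chi_0)=0$. This is impossible, since $|Y|^2\chi_0$ has degree at least two in $Y_1$.

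So $\chi=0$ off the support of $\omega$. The singularities force $c_i=c_1$ for all $i$ and $\hat c_l=0$. In the circular case this gives $c=0$. Otherwise we restrict $\chi$ to $\partial\Omega$, where $g_i=0$, and find $c_1j\,\partial_\nu\psi=0$. If $c_1\ne0$, then $\psi$ has zero Cauchy data on an arc, which contradicts its singularity at $z_1$. The claim is proved.

Choose $y_1,\dots,y_n$ near $z_1$ at which these vectors form a basis, and add to $\omega$ the multipoles $\mu_l:h\mapsto\alpha_lh(y_l)+\beta_l\partial_rh(y_l)$. Consider the map from $(\alpha,\beta)$ to $(\tau',(E_{a_l})_l)$, where $\tau'$ now includes the torques on the $\mu_l$. Its differential at zero is
\[
\Big((\langle\mu_l,g\rangle)_l,\ \sum_l\langle\mu_l,\mathbf g\rangle\Big).
\]
If $\langle\mu_l,g\rangle=0$, then $\langle\mu_l,\mathbf g\rangle=\beta_lg(y_l)\partial_r(\mathbf g/g)(y_l)$. So the differential is invertible. By the inverse function theorem we may prescribe a small $\tau'=t$ together with fixed nonzero values of the $E_{a_l}$ close to $E_{a_l}(\omega)$.
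\end{proof}

\begin{lemma}\label{stiff}
Let $(\omega_t)_{t\in Q}$ be a continuous family of generalized configurations at fixed points, of order at most $M$, where $M\ge1$. Suppose that $\tau'(\omega_t)=t$ on the centered cube $Q$. For small $\delta$ there is an essential family of configurations, supported within $O(\delta)$ of these points, each member of which is within $O(\delta^{1/2})$ of some $\omega_t$ in the norm dual to $C^{M+1}$.
\end{lemma}
\begin{proof}
Consider a multipole $\sum_{n\le M}c_n\partial_r^n$ at the point with polar coordinates $(r,\vartheta)$. Replace it by masses $q_l$ at the nodes
\[
p_l=(r+l\delta,\ \vartheta+\delta^{M+1}\alpha_l),\qquad0\le l\le M+1,\quad\alpha_0=0,\quad|\alpha_l|\le1 .
\]
The $q_l$ are the coefficients of $\sum_{n\le M}c_n\delta^{-n}\mathrm D^n+\delta^{-M-1/2}\mathrm D^{M+1}$, where $\mathrm D$ is the forward difference in $l$. Thus
\[
q_l=\delta^{-M-1/2}(e_l+o(1))\neq0,\qquad e_l=(-1)^{M+1-l}\tbinom{M+1}l .
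\]
The new measure is within $O(\delta^{1/2})$ of the multipole in the stated norm. We do this for every multipole. By \eqref{torque}, the total torque on each row of nodes converges to the torque on the corresponding multipole.

The torque on the node $p_l$ is
\[
\tau_l=q_l\Big(\sum_{l'\ne l}q_{l'}\partial_{\theta_x}G_*(p_l,p_{l'})+O(1)\Big).
\]
Indeed, the omitted terms are smooth kernels tested against bounded families of distributions. Since $G_*$ is even in the difference of the angles, its blow-up gives
\[
\partial_{\theta_x}G_*(p_l,p_{l'})=-(C+o(1))\,\delta^{M-1}\frac{\alpha_l-\alpha_{l'}}{(l-l')^2},\qquad C=\frac{r^2\sigma}{2\pi}.
\]
Hence $\delta^{M+2}\tau_l\to-C\sum_{l'\neq l}e_le_{l'}(\alpha_l-\alpha_{l'})/(l-l')^2$, uniformly in $t$ and $\alpha$.

This linear map of $(\alpha_l)_{l\ge1}$ is invertible. To see it, let $A$ be the polynomial of degree at most $M+1$ with $A(l)=\alpha_l$. The polynomial $\big(\frac{A(x)-A(y)}{x-y}\big)^2$ has degree at most $2M$, and $\sum_le_ll^n=0$ for $n\le M$. So its sum over all pairs of nodes with weights $e_le_{l'}$ is zero, that is,
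\[
\sum_{l\ne l'}e_le_{l'}\frac{(\alpha_l-\alpha_{l'})^2}{(l-l')^2}=-\sum_le_l^2A'(l)^2 .
\]
The right side vanishes only if $A$ is constant, and then $\alpha=0$.

The total torques on the rows, with one omitted in the circular case, and the numbers $\delta^{M+2}\tau_l$ with $l\geq1$, are related to the new vector $\tau'$ by an invertible linear map. As functions of $(t,\alpha)$ they converge uniformly to an invertible linear map. So the degree is $\pm1$.
\end{proof}

\subsection{Filaments on the boundary}
\begin{lemma}\label{anydisc}
Every open disc $O\Subset\Omega\setminus\{0\}$ contains a nonzero balanced configuration.
\end{lemma}
\begin{proof}
In the circular case one point suffices, so assume that $j$ takes both signs. Let $p$ be the center of $O$, and let $O^+$ be one of the two open half-discs cut out by the line through $0$ and $p$. The functions $\PP_y$, $y\in O^+$, span a dense subspace of $L^2(\partial\Omega)$, because a Poisson integral vanishing in $O^+$ is zero. By \eqref{T} there are $p_1,\dots,p_n\in O^+$ such that the quadratic form $\sum T(p_i,p_l)\kappa_i\kappa_l$ is positive at some $\kappa^+$ and negative at some $\kappa^-$. The segment $[\kappa^-,\kappa^+]$ does not contain $0$.

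Let $g_i=\partial_{\theta_x}G(p_i,\cdot)$. We claim that there are multipoles $m^i$ at $p$ with $\langle m^i,g_l\rangle=\delta_{il}$ and $\|\PP m^i\|_{L^2}$ arbitrarily small. Suppose that $(h,c)\in L^2(\partial\Omega)\times\R^n$ is orthogonal to $(\PP m,(\langle m,g_l\rangle)_l)$ for every multipole $m$ at $p$. Then all radial derivatives of
\[
\chi(y)=\int_{\partial\Omega}\PP_yh+\sum_lc_lg_l(y)
\]
vanish at $p$. So $\chi$ vanishes on the diameter of $O$ lying on our line. Its even part under reflection in this line has zero Cauchy data there, and hence $\chi$ is odd in $O$. It is therefore bounded near each $p_l$, which forces $c=0$. Thus the closure of the set of pairs $(\PP m,(\langle m,g_l\rangle)_l)$ contains $\{0\}\times\R^n$. Suitable linear combinations give the $m^i$.

For $\kappa\in[\kappa^-,\kappa^+]$ put
\[
\omega_\kappa=\sum_i\kappa_i\delta_{p_i}-\sum_i\Big(\frac12\kappa_iT(p_i,p_i)+\sum_{l\ne i}\kappa_lg_i(p_l)\Big)m^i .
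\]
The torque on every $p_i$ is zero. So the torque on $p$ is $\frac12\langle\omega_\kappa\otimes\omega_\kappa,T\rangle$. By \eqref{T} it has opposite signs at $\kappa^\pm$ if the $\PP m^i$ are small enough. Hence some $\omega_\kappa$ is balanced. Lemmas \ref{sub} and \ref{stiff} then give an essential family of configurations in $O$, and such a family has a balanced member.
\end{proof}

\begin{proposition}\label{approx}
Let $\omega$ be a balanced configuration in $\overline\Omega$ and let $\eta>0$. There is an essential family of configurations, all supported within distance $\eta$ of the support of $\omega$ and within $\eta$ of $\omega$ in the norm $\|\cdot\|_*$.
\end{proposition}
\begin{proof}
Below, \emph{close} refers both to the supports and to the norm.

\emph{Step 1.} We replace the interior part of $\omega$ by a close balanced configuration $\omega'$ in $\Omega$ having a point off the axis. If the interior part has such a point, we keep it. If it is $\kappa\delta_0$, we move the mass to a critical point of $\HH$ on a small circle about $0$. If it is zero, we take a small multiple of a configuration from Lemma \ref{anydisc}, located near a point of the support of $\omega$.

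\emph{Step 2.} We add the boundary filaments. Let $a_1,\dots,a_J$ be the boundary points of $\omega$ at which the tangential derivative $j'$ also vanishes. They are different from $0$, since $0$ would be a nondegenerate minimum of $|x|^2$. Apply Lemma \ref{sub} to $\omega'$ and these points, and let $(\omega_t)_{t\in Q}$ be the resulting family. Let $d>0$ be a small parameter. For each boundary term $\kappa\delta_a$ of $\omega$ we add to $\omega_t$ one or two masses at distance $O(d)$ from $\partial\Omega$. Their stream function is $O(d)$, with all derivatives, away from them.

(a) If $j'(a)\ne0$, we add $\kappa\delta_y$ with $y=a'-d\nu(a')$. Here $a'$ ranges over a short arc about $a$, at whose ends $j$ has opposite signs. The torque on $y$ is $\frac12\kappa^2T(y,y)+O(1)$. As $d\to0$, the kernel $\PP_y$ has integral one and concentrates at $a'$. So by \eqref{T} the torque tends to infinities of opposite signs at the two ends.

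(b) If $j'(a)=0$, we fix a large $\Lambda$ and add $\mu=\kappa\delta_y+\kappa'\delta_{y'}$, where
\[
\Phi(y)=(1-d)\Phi(a),\quad\Phi(y')=(1-\Lambda d)e^{i\alpha}\Phi(a),\quad|\kappa'|\le\Lambda^{-1/2},\quad|\alpha|\le d^{3/2}.
\]
Since $|j(x)|\le C|x-a|^2$, \eqref{T} and the upper bound for $\PP$ give
\[
|\langle\mu\otimes\mu,T\rangle|\le C(\kappa^2d+\kappa'^2\Lambda d)\le Cd,
\]
with $C$ independent of $\Lambda$. Let $\psi$ be the stream function of all the other terms. On $\partial\Omega$ we have $\partial_\theta\psi=j\,\partial_\nu\psi=O(|x-a|^2)$. By Taylor's formula the total torque on $\mu$ is therefore
\[
-c_a\,d\,\big[E_a(\omega_t)(\kappa+\kappa'\Lambda)+O(1)\big],
\]
where $c_a>0$ and the $O(1)$ is bounded independently of $\Lambda$ once $d$ is small. As $E_a(\omega_t)$ stays away from zero, this has opposite signs at $\kappa'=\pm\Lambda^{-1/2}$ if $\Lambda$ is large.

The torque on $y'$ is $\kappa'$ times the continuous function
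\[
\kappa\,\partial_{\theta_x}G(y',y)+\tfrac12\kappa'T(y',y')+\partial_\theta\psi(y').
\]
The last two terms are bounded. At $a$ the field $\partial_\theta$ is nonzero and tangent to $\partial\Omega$. So \eqref{G} gives, for some $c\ne0$,
\[
\partial_{\theta_x}G(y',y)=(c+o(1))\frac\alpha{d^2}\Big(\frac1{(\Lambda-1)^2}-\frac1{(\Lambda+1)^2}\Big)+O(1).
\]
Hence this function has opposite signs at $\alpha=\pm d^{3/2}$ for small $d$.

The torques on the points of $\omega_t$ still satisfy $\tau'=t+O(d)$. The Poincar\'e--Miranda theorem, in the variables $t$, $a'$ and $(\kappa',\alpha)$, now gives a balanced generalized configuration $\omega''$ in $\Omega$ of order at most one. Terms that happen to vanish are discarded. It contains a nonzero Dirac mass off the axis. It is close to $\omega$ if the arcs are short, $\Lambda$ is large and $d$ is small.

\emph{Step 3.} Apply Lemma \ref{sub} to $\omega''$ with $J=0$, and then Lemma \ref{stiff} with $M=1$.
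\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}
\subsection{Proof of Theorem \ref{T2}}
For concentrating flows, \eqref{curl} shows that the convergence in (1) is equivalent to
\begin{equation}\label{conv}
\LL\psi_n\to\omega,\qquad S_n\to0\quad\text{in }\mathcal D'(\R^2).
\end{equation}
Indeed, the component of $\curl\vv_n$ orthogonal to $\zeta$ tends to zero exactly when $\nabla S_n\to0$, and the $S_n$ have uniformly bounded supports.

Assume (1), and let $\omega_n^i$ be the part of $\LL\psi_n$ near $z_i$. Its torque is zero by Lemma \ref{ident}. The kernel $G$ is smooth off the diagonal up to the boundary, so the interaction terms in \eqref{torque} converge. If $z_i\in\Omega$, the term with $T$ converges too, and the interactions with boundary points vanish in the limit. Hence $\tau_i=0$.

If $z_i\in\partial\Omega$, we conclude that $\langle\omega_n^i\otimes\omega_n^i,T\rangle$ is bounded. Now $\PP\omega_n^i\to0$ uniformly away from $z_i$, while $\int_{\partial\Omega}\PP\omega_n^i\to\kappa_i\ne0$. So the $L^2$ norm of $\PP\omega^i_n$ on any arc about $z_i$ tends to infinity. By \eqref{T} this forces $j(z_i)=0$. Thus (3) holds.

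Assume (3). Apply Proposition \ref{approx} with $\eta=1/n$, and then Proposition \ref{desing} with $\e$ small depending on $n$. We obtain smooth steady flows concentrating at $\{z_i\}$ with $\|\LL\psi_n-\omega\|_*+\|S_n\|_{L^1}\le2/n$. By \eqref{conv} this gives (2), and (2) trivially implies (1).

If $\omega$ is regular, a local section of $\tau'$ gives a family with $\omega_0=\omega$ and $\tau'(\omega_t)=t$. Proposition \ref{desing} applies to it directly, and $t_\e\to0$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
On $\{z\in\Omega^N:|z_i|=r_i\}$ the terms $G(z_i,z_l)$ are bounded, and $\HH\to-\infty$ at $\partial\Omega$. So $\mathcal W$ attains its maximum on this set, and the maximizer is balanced. In the circular case $\tau'$ has no components when $N=1$, so every such configuration in $\Omega$ is balanced and regular.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
(1) Normalize $\int_\Omega|\vv_n|^2=1$. Any weak limit of $\psi_n$ in $H_0^1$ is harmonic off $x_0$, and hence zero, since a point has zero capacity. By elliptic estimates, $\psi_n\to0$ in $C^1$ on compact subsets of $\overline\Omega\setminus\{x_0\}$. Thus $K\nabla\psi_n\cdot\nabla\psi_n$ and $\sigma^2S_n^2$ converge to $(1-\beta)\delta_{x_0}$ and $\beta\delta_{x_0}$.

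Given $e\in\R^2$, put $c=e\cdot\nabla\ln\sigma(x_0)$. Let $X$ be the affine field with
\[
X(x_0)=e,\qquad DX=\tfrac12\big((e\cdot\nabla)K-cK\big)K^{-1}\big|_{x_0}.
\]
It is divergence free, because $\det K=\sigma^2$. The matrix $A=DX\,K+K\,DX^t-(X\cdot\nabla)K$ equals $-cK$ at $x_0$. Integration by parts gives
\[
2\int_\Omega\LL\psi_n\,X\cdot\nabla\psi_n=\int_\Omega A\nabla\psi_n\cdot\nabla\psi_n-\int_{\partial\Omega}(K\nabla\psi_n\cdot\nabla\psi_n)X\cdot\nu .
\]
The first term on the right tends to $-c(1-\beta)$. By Lemma \ref{ident} the left side tends to $-2c\beta$. Here we use that $\int\sigma^4S_nX\cdot\nabla\psi_n\to0$, because $\int S_n\nabla\psi_n=0$ and $\sigma^4X$ is constant up to $o(1)$ on the support of $S_n$. Therefore
\[
\lim_{n\to\infty}\int_{\partial\Omega}(K\nabla\psi_n\cdot\nabla\psi_n)X\cdot\nu=(1-3\beta)\frac{e\cdot x_0}{k^2+|x_0|^2}.
\]
If $x_0\in\Omega$, the limit is zero for every $e$, so $\beta=\frac13$. If $x_0\in\partial\Omega$, it is nonnegative whenever $e\cdot\nu(x_0)>0$. So $(1-3\beta)x_0$ is a nonnegative multiple of $\nu(x_0)$.

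(2) We use Section 4 with $N=1$ and $s=2\beta/(1-\beta)$. Note that $1-s$ has the sign of $1-3\beta$. Let $z=a-tL^{-1}\nu(a)$, where $t\in[M^{-1},M]$ and $a$ ranges over a short arc near $x_0$ at whose ends $j$ has opposite signs. By \eqref{Fe}, $L^{-1}\FF_1(e)$ converges uniformly to a positive multiple of
\[
e\cdot\Big(-\frac{\nu(a)}t+\frac{(1-s)a}{k^2+|a|^2}\Big).
\]
For $e$ the unit tangent at $a$, this has opposite signs at the ends of the arc. For $e=\nu(a)$ and large $M$, it has opposite signs at $t=M^{-1}$ and $t=M$, by \eqref{loc}. The Poincar\'e--Miranda theorem and Lemmas \ref{forces} and \ref{red} give a smooth steady flow for every small $\e$. By \eqref{G} and the formula for $S$,
\[
\int K\nabla\psi\cdot\nabla\psi=\frac{\kappa^2L}{2\pi\sigma(z)}+o(L),\qquad\int\sigma^2S^2=\frac{s\kappa^2L}{4\pi\sigma(z)}+o(L).
\]
So the fraction of the energy in the swirl tends to $s/(2+s)=\beta$, and $S=0$ if $\beta=0$. We conclude by shrinking the arc to $x_0$ and taking a diagonal sequence. The flows at the origin are given by Proposition \ref{desing} for $\omega=\kappa\delta_0$, since $s_0=0$ there. \qed

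\begin{remark}\label{infl}
For orthogonal flows with $w\ge0$, the change of sign in Theorem \ref{T3}(2) cannot simply be dropped. Suppose that $j(x)\ge c|x-x_0|^2$ near $x_0\in\partial\Omega$, and that $w\not\equiv0$ is supported in $B_\delta(x_0)$. Put $I=\int w(y)d(y)dy$. Then $\PP w(x)\asymp I|x-x_0|^{-2}$ for $|x-x_0|\ge2\delta$. So the integral in \eqref{T}, with $\omega=w$, is at least $I^2(c'/\delta-C)$. It must vanish by Lemma \ref{ident}, which is impossible for small $\delta$.
\end{remark}

\end{document}
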